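\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Splitting of higher order parallel immersions]{A short proof of the splitting theorem for higher order parallel immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kath and Nagy showed that a $k$-parallel immersion into a space form splits locally into a parallel factor and a flat, normally flat factor. We give a short proof of this theorem and of its global version. It relies only on the fundamental equations of a submanifold and on the decomposition theorems of de Rham and Moore--Molzan.
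\end{abstract}

\maketitle

\section{Introduction}

An isometric immersion with second fundamental form $\alpha$ is parallel if $\nabla\alpha=0$. In space forms these immersions have been classified by Ferus \cite{Ferus}, Takeuchi \cite{Tak}, and Backes and Reckziegel \cite{BR}. The weaker equation $\nabla^k\alpha=0$ defines the \emph{$k$-parallel} immersions. It has many more solutions, for example all plane curves whose curvature is a polynomial of degree less than $k$ in the arc length.

Classifications were first obtained in special cases, such as that of Euclidean hypersurfaces \cite{Dillen}; Lumiste's book \cite{Lum} gives an account of this work. The general structure was found by Kath and Nagy \cite{KN}. The purpose of this note is to give a simpler proof of their result.

\begin{theorem*}
Locally, a $k$-parallel isometric immersion into a simply connected space form is a product of two immersions. The first is parallel; the second is $k$-parallel, with flat domain and flat normal bundle. For a complete, simply connected domain the decomposition is global.
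\end{theorem*}

The precise statement is Theorem \ref{main}, and products of immersions are explained in Definition \ref{product}.

The proof in \cite{KN} starts from two outside results: the theorem that $\nabla^lR=0$ implies $\nabla R=0$, which goes back to Nomizu and Ozeki \cite{NO}, and a theorem of Tanno \cite{Tanno} on tensors that are parallel at higher order. It treats the flat and the curved tangent directions separately to show that the immersion is semi-parallel and has parallel normal curvature. It then builds the splitting out of all the higher derivatives of $\alpha$ and of the shape operators, and verifies it by means of three tangent summands and two decompositions of the normal bundle.

We use neither of the two outside results, and we proceed in three steps. First, \emph{every} tensor that is parallel at some order is annihilated by the curvature. This follows in a few lines by testing on eigenvectors of the curvature operator, and it makes semi-parallelism available from the outset. Second, a single positivity argument shows that the tangent and the normal curvature are both parallel. From then on no derivative of $\alpha$ beyond the first occurs. Third, we define the tangent bundle of the parallel factor by a maximality property, which forces it to be invariant under all shape operators.

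Several ingredients are borrowed. From \cite{KN} we take the plan of reducing to the Moore--Molzan criterion, the distributions $E_0,E_1$, and the idea of a flat parallel normal subbundle whose shape operators vanish on $E_1$. Our first step extends to all directions and all tensors an iteration which is carried out along $E_0$ in \cite[Lemma 2.1]{KN}, and \eqref{null} below is deduced as at the end of that lemma. The second step adapts the classical use of a homothetic gradient field in \cite{NO,Tanno}, see also \cite[Lemma 2.4]{Sen}, in such a way that neither irreducibility nor completeness is needed.

\section{Structure results}

Let $M^n(c)\subset\R^{n+1}$ be the standard space of curvature $c$: a sphere, a hyperplane, or a sheet of a hyperboloid, with $\R^{n+1}$ Lorentzian in the last case. Let $f:(M,g)\to M^n(c)$ be an isometric immersion of a connected manifold. We write $NM$ for its normal bundle and $\alpha$ for its second fundamental form, and define the shape operators by $\langle A_\xi X,Y\rangle=\langle\alpha(X,Y),\xi\rangle$.

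A \emph{tensor} will be a section of a tensor power of $TM\oplus NM$, a bundle which we identify with its dual. Tensors are differentiated with the direct sum $\nabla$ of the Levi-Civita and the normal connection. Its curvature
\[
\Omega=R\oplus R^\perp
\]
is a $2$-form with values in $\End(TM\oplus NM)$. For $\omega\in\Lambda^2TM$ the endomorphism $\Omega(\omega)$ acts on tensors as a skew-symmetric derivation, and our sign convention is
$\Omega(X,Y)\cdot T=\nabla^2_{X,Y}T-\nabla^2_{Y,X}T$.
In particular, if a tensor $S$ is viewed as a function of an argument $u$ in $TM$ or in $\Lambda^2TM$, then
\begin{equation}\label{leibniz}
(\Omega(\omega)\cdot S)(u)=\Omega(\omega)\cdot\bigl(S(u)\bigr)-S\bigl(R(\omega)\cdot u\bigr).
\end{equation}
The Codazzi equation says that $\nabla\alpha$ is symmetric in its three arguments. The equations of Gauss and Ricci read
\begin{align}
\langle R(X,Y)Z,W\rangle&=c\bigl(\langle X,W\rangle\langle Y,Z\rangle-\langle X,Z\rangle\langle Y,W\rangle\bigr)\label{gauss}\\
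&\quad+\langle\alpha(X,W),\alpha(Y,Z)\rangle-\langle\alpha(X,Z),\alpha(Y,W)\rangle,\notag\\
\langle R^\perp(X,Y)\xi,\eta\rangle&=\langle[A_\xi,A_\eta]X,Y\rangle.\label{ricci}
\end{align}

\begin{definition}
The immersion $f$ is $k$-parallel, where $k\geq1$, if $\nabla^k\alpha=0$. For $k=1$ it is called parallel.
\end{definition}

A submanifold is \emph{spherical} if its second fundamental form is its metric times a parallel normal field. We use the same notion of product as \cite{KN}, taken from \cite{Noelker}. A factor is allowed to be a point.

\begin{definition}\label{product}
Let $N_1,N_2\subset M^n(c)$ be spherical submanifolds, isometric to standard spaces, which meet in a single point $p$. Suppose that $(p_1,p_2)\mapsto p_1+p_2-p$ embeds $N_1\times N_2$ isometrically into $M^n(c)$. The product of two isometric immersions $f_i:M_i\to N_i$ is then
\[
M_1\times M_2\to M^n(c),\qquad (x_1,x_2)\mapsto f_1(x_1)+f_2(x_2)-p.
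\]
\end{definition}

We quote two decomposition theorems. By de Rham's theorem \cite[Chapter IV]{KobNom}, an orthogonal splitting $TM=D_1\oplus D_2$ into parallel subbundles comes, near any point, from a Riemannian product $M_1\times M_2$ with $D_i=TM_i$. If $M$ is complete and simply connected, all of $M$ is such a product. The extrinsic counterpart is due to Moore \cite{Moore} for $c=0$ and to Molzan \cite{Mol} in general; see also \cite{Noelker}.

\begin{theorem}\label{moore}
If an isometric immersion of a connected Riemannian product $M_1\times M_2$ into $M^n(c)$ satisfies $\alpha(TM_1,TM_2)=0$, then it is a product of isometric immersions $f_i:M_i\to N_i$.
\end{theorem}

We can now state the theorem of Kath and Nagy in full.

\begin{theorem}\label{main}
Let $f:(M,g)\to M^n(c)$ be $k$-parallel. Every point of $M$ has a neighbourhood which is a Riemannian product $M_1\times M_2$ and on which $f$ is a product of immersions $f_i:M_i\to N_i$ such that
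\begin{itemize}
\item[(i)] $f_1$ is parallel;
\item[(ii)] $M_2$ is flat, and $f_2$ is $k$-parallel with flat normal bundle.
\end{itemize}
If $M$ is complete and simply connected, the neighbourhood can be taken to be $M$.
\end{theorem}

From now on $f$ is $k$-parallel. The proof rests on the following observation, which is valid for any metric connection on $NM$.

\begin{lemma}\label{key}
If a tensor $T$ satisfies $\nabla^lT=0$ for some $l\geq0$, then $\Omega(\omega)\cdot T=0$ for all $\omega\in\Lambda^2TM$.
\end{lemma}

\begin{proof}
We use induction on $l$, for all tensors at once; the case $l=0$ is trivial. The tensor $S:\omega\mapsto\Omega(\omega)\cdot T$ is an antisymmetrisation of $\nabla^2T$. Hence $\nabla^{l-1}S=0$, and $\Omega(\omega)\cdot S=0$ by induction.

Identify $\Lambda^2T_xM$ with $\mathfrak{so}(T_xM)$. Then $R$ is a symmetric endomorphism of this space, so it suffices to treat an eigenvector $\omega$ of $R$. In that case $R(\omega)\cdot\omega=[R(\omega),\omega]=0$, and \eqref{leibniz} with $u=\omega$ becomes
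\[
0=\Omega(\omega)\cdot\bigl(\Omega(\omega)\cdot T\bigr).
\]
As $\Omega(\omega)$ is skew-symmetric, the scalar product with $T$ gives $|\Omega(\omega)\cdot T|^2=0$.
\end{proof}

For $T=\alpha$ the lemma says that $f$ is semi-parallel:
\begin{equation}\label{semi}
R^\perp(\omega)\alpha(X,Y)=\alpha(R(\omega)X,Y)+\alpha(X,R(\omega)Y).
\end{equation}
At each point let $E_1\subseteq TM$ be the sum of the images of all $R(\omega)$, and let $E_0=E_1^\perp$ be their common kernel. Then
\begin{equation}\label{null}
\Omega(E_0,TM)=0.
\end{equation}
Indeed, for $X\in E_0$ the pair symmetry of $R$ gives $R(X,Y)=0$. Thus $R^\perp(X,Y)$ annihilates the values of $\alpha$, by \eqref{semi}. A normal vector $\xi$ orthogonal to these values has $A_\xi=0$, so it is annihilated too, by \eqref{ricci}.

\begin{proposition}\label{curv}
We have $\nabla\Omega=0$. In particular, $E_1$ is a parallel subbundle of $TM$.
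\end{proposition}

\begin{proof}
By \eqref{gauss} and \eqref{ricci}, $\nabla^{2k-1}\Omega=0$. By descending induction it is enough to show that if $T=\nabla^d\Omega$, $d\geq0$, satisfies $\nabla^2T=0$, then $\nabla T=0$. Put $V=\frac12\grad|T|^2$ and $HX=\nabla_XV$, so that
\[
\langle V,X\rangle=\langle\nabla_XT,T\rangle,\qquad
\langle HX,Y\rangle=\langle\nabla_XT,\nabla_YT\rangle .
\]
Thus $H$ is symmetric, positive semi-definite and parallel. In particular $\nabla^2V=0$, so $V$ lies in $E_0$, and $\Omega(V,\cdot)=0$ by \eqref{null}.

For a multilinear form $S$ on $TM$ with values in $\End(TM\oplus NM)$ consider the covariant Lie derivative
\[
LS=\nabla_VS+S_H,\qquad S_H(X_1,\dots,X_q)=\sum_{i=1}^qS(X_1,\dots,HX_i,\dots,X_q).
\]
Differentiating $\Omega(V,\cdot)=0$ gives $(\nabla_X\Omega)(V,Y)=-\Omega(HX,Y)$. The second Bianchi identity, evaluated on $V,X,Y$, therefore says that $L\Omega=0$. Moreover $L$ commutes with $\nabla$: since $H$ is parallel,
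\[
\nabla_X(LS)-(L\nabla S)(X,\dots)=\nabla^2_{X,V}S-\nabla^2_{V,X}S=\Omega(X,V)\cdot S=0.
\]
Consequently $LT=0$, and
\[
0=\langle LT,T\rangle=|V|^2+\langle T_H,T\rangle .
\]
The last term is non-negative, as one sees in an orthonormal eigenbasis of $H$. So $V$ vanishes identically, and $|\nabla T|^2=\tr H=0$.
\end{proof}

We turn to the normal bundle and set
\[
F=\{\xi\in NM:\ R^\perp(TM,TM)\xi=0\ \text{ and }\ A_\xi E_1=0\}.
\]

\begin{proposition}\label{normal}
$F$ is a parallel subbundle of $NM$ and contains all values of $\nabla\alpha$.
\end{proposition}

\begin{proof}
Since $\Omega$ is parallel, differentiating $\Omega(\omega)\cdot\alpha=0$ gives $\Omega(\omega)\cdot(\nabla_X\alpha)=0$. By Lemma \ref{key} we also have $\Omega(\omega)\cdot\nabla\alpha=0$. Now \eqref{leibniz} with $S=\nabla\alpha$ and $u=X$ yields $\nabla_{R(\omega)X}\alpha=0$. By the Codazzi equation,
\begin{equation}\label{vanish}
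\nabla\alpha\ \text{ vanishes whenever one of its arguments lies in }E_1.
\end{equation}
Hence the restriction of $\alpha$ to $E_1\times TM$ is parallel. So is $R^\perp$, and therefore $F$ is a parallel subbundle.

Let $\xi=(\nabla_U\alpha)(Y,Z)$. Evaluating $\Omega(\omega)\cdot\nabla\alpha=0$ on $U,Y,Z$ and using \eqref{vanish}, we get $R^\perp(\omega)\xi=0$. The scalar product of \eqref{semi} with $\xi$ then shows that $A_\xi$ commutes with every $R(\omega)$, so $A_\xi E_1\subseteq E_1$. On the other hand, differentiate \eqref{gauss} in the direction $U$ and take $X,W\in E_1$. By $\nabla R=0$ and \eqref{vanish}, all that remains is $\langle\alpha(X,W),\xi\rangle=0$. Thus $A_\xi E_1$ is also orthogonal to $E_1$, and $\xi\in F$.
\end{proof}

Let $D_1$ be the largest parallel subbundle of $TM$ that is annihilated by all $A_\xi$ with $\xi\in F$. It exists because the sum of two such subbundles is another one. Its orthogonal complement $D_2$ is parallel as well.

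\begin{proposition}\label{split}
The splitting $TM=D_1\oplus D_2$ satisfies
\begin{itemize}
\item[(i)] $\Omega(D_2,TM)=0$;
\item[(ii)] $(\nabla_U\alpha)(D_1,TM)=0$ for all $U\in TM$;
\item[(iii)] $\alpha(D_1,D_2)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By maximality $E_1\subseteq D_1$. Hence $D_2\subseteq E_0$, and \eqref{null} applies.

(ii) We have $\alpha(D_1,TM)\perp F$. As $D_1$ and $F$ are parallel, differentiation gives $(\nabla_U\alpha)(D_1,TM)\perp F$. But $\nabla\alpha$ takes its values in $F$.

(iii) By (ii) the bundle map $NM\otimes D_1\to TM$, $\eta\otimes X\mapsto A_\eta X$, is parallel, so its image is a parallel subbundle. For $\xi\in F$ the operator $A_\xi$ commutes with all shape operators by \eqref{ricci}, whence
\[
A_\xi A_\eta X=A_\eta A_\xi X=0\qquad(\eta\in NM,\ X\in D_1).
\]
By maximality the image lies in $D_1$, which is the assertion.
\end{proof}

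\begin{proof}[Proof of Theorem \ref{main}]
De Rham's theorem turns $D_1\oplus D_2$ into a Riemannian product $M_1\times M_2$ of connected manifolds, locally in general and globally if $M$ is complete and simply connected. By Proposition \ref{split}(i), $M_2$ is flat. By Proposition \ref{split}(iii) and Theorem \ref{moore}, $f$ is on $M_1\times M_2$ a product of immersions $f_i:M_i\to N_i$. It remains to read off their properties.

Let $h_i:M_i\to M^n(c)$ be the restriction of $f$ to a slice tangent to $D_i$. The slice is totally geodesic in $M$, so the second fundamental form of $h_i$ is $\alpha|_{D_i\times D_i}$. Since $\alpha(D_1,D_2)=0$, the bundle $NM$, with its given connection, is a parallel subbundle of the normal bundle of $h_i$. Thus $h_2$ is $k$-parallel, and $h_1$ is parallel by Proposition \ref{split}(ii). The shape operators of $h_2$ are the restrictions $A_\eta|_{D_2}$, which commute by Proposition \ref{split}(i) and \eqref{ricci}.

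As maps into $\R^{n+1}$, $f_i$ and $h_i$ differ by a translation, and both inclusions $N_i\subset M^n(c)\subset\R^{n+1}$ are spherical. When an immersion is composed with a spherical inclusion, its normal bundle becomes a parallel subbundle of the new one, and its second fundamental form acquires a summand $g\otimes\zeta$ with $\zeta$ parallel. The covariant derivatives of the second fundamental form are therefore unchanged, and the shape operators change only by multiples of the identity. Hence $f_1$ is parallel, and $f_2$ is $k$-parallel with commuting shape operators. By the Ricci equation in $N_2$, the normal bundle of $f_2$ is flat.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} E. Backes and H. Reckziegel, \emph{On symmetric submanifolds of spaces of constant curvature}, Math. Ann. \textbf{263} (1983), 419--433.

\bibitem{Dillen} F. Dillen, \emph{The classification of hypersurfaces of a Euclidean space with parallel higher order fundamental form}, Math. Z. \textbf{203} (1990), 635--643.

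\bibitem{Ferus} D. Ferus, \emph{Symmetric submanifolds of Euclidean space}, Math. Ann. \textbf{247} (1980), 81--93.

\bibitem{KN} I. Kath and P.-A. Nagy, \emph{A splitting theorem for higher order parallel immersions}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2873--2882. References in the text are to the version arXiv:1103.1615.

\bibitem{KobNom} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. I}, Interscience, New York, 1963.

\bibitem{Lum} \"U. Lumiste, \emph{Semiparallel submanifolds in space forms}, Springer, New York, 2009.

\bibitem{Mol} R. Molzan, \emph{Extrinsische Produkte und symmetrische Untermannigfaltigkeiten in Standardr\"aumen konstanter und konstanter holomorpher Kr\"ummung}, Dissertation, K\"oln, 1983.

\bibitem{Moore} J. D. Moore, \emph{Isometric immersions of Riemannian products}, J. Differential Geom. \textbf{5} (1971), 159--168.

\bibitem{Noelker} S. N\"olker, \emph{Isometric immersions of warped products}, Differential Geom. Appl. \textbf{6} (1996), 1--30.

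\bibitem{NO} K. Nomizu and H. Ozeki, \emph{A theorem on curvature tensor fields}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 206--207.

\bibitem{Sen} J. M. M. Senovilla, \emph{Second-order symmetric Lorentzian manifolds: I. Characterization and general results}, Classical Quantum Gravity \textbf{25} (2008), 245011; arXiv:math/0604113.

\bibitem{Tak} M. Takeuchi, \emph{Parallel submanifolds of space forms}, in: Manifolds and Lie groups, Progr. Math. \textbf{14}, Birkh\"auser, Boston, 1981, 429--447.

\bibitem{Tanno} S. Tanno, \emph{Curvature tensors and covariant derivatives}, Ann. Mat. Pura Appl. (4) \textbf{96} (1973), 233--241.

\end{thebibliography}

\end{document}
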